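\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Sy}{\mathbb S}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}

\title[Commuting Dilations of Finitely Many Matrices]{Commuting Dilations of Finitely Many Matrices, the Matrix Cube Problem and Approximate Spin Systems of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\vt(g,d)$ be the smallest factor up to which every $g$-tuple of symmetric $d\times d$ contractions dilates to commuting self-adjoint contractions. It is known that $\vt(g,d)\le\min\{\vt(d),\sqrt g\}$, where $\vt(d)$ is the constant in the simultaneous dilation theorem of Helton, Klep, McCullough and Schweighofer. We show that this bound is asymptotically exact when $d=o(g)$ and when $d$ is superpolynomial in $g$, and that it can be lowered by a constant factor when $d$ and $g$ are comparable.

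The factor $\sqrt g$ had been reached only with anticommuting matrices, whose size is exponential in $g$. We reach $(1-\ep)\sqrt g$ in polynomial size. To do so we construct a $g$-dimensional space of symmetric matrices on which the operator norm and the normalized trace norm nearly agree. We also extend the simultaneous dilation theorem to all complex contractions, with a constant that is optimal for even $d$.
\end{abstract}

\maketitle

\section{Introduction}

The matrix cube problem asks whether a given spectrahedron contains the cube $[-1,1]^g$. It is NP-hard, and Ben-Tal and Nemirovski \cite{BtN} introduced a tractable relaxation. Helton, Klep, McCullough and Schweighofer \cite{HKMS} identified the worst error of this relaxation with the constant in a dilation theorem, and computed that constant. The same quantity governs the noise needed to make quantum measurements jointly measurable \cite{BN18,BN22}.

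The constant in \cite{HKMS} depends only on the size $d$ of the matrices, and its optimality is proved by letting their number $g$ tend to infinity. This article takes both parameters into account. The results are stated in the subsections below.

\subsection{Simultaneous dilation of $g$ matrices}

Write $\Sy_d$ for the real symmetric $d\times d$ matrices. A tuple $X\in\Sy_d^g$ \textbf{dilates} to a tuple $T$ of operators if $X_j=V^*T_jV$ for all $j$ and a single isometry $V$. Let $\vt(g,d)$ be the smallest $\theta$ such that, for every tuple $X\in\Sy_d^g$ of contractions, $X/\theta$ dilates to commuting self-adjoint contractions.

By \cite[Theorems 1.1 and 1.2 and Section 13]{HKMS},
\[
\sup_g\vt(g,d)=\vt(d),\qquad
\frac1{\vt(d)}=\min_{\substack{B\in\Sy_d\\ \tr|B|=d}}\int_{S^{d-1}}|\xi^*B\xi|\,d\xi,\qquad
\vt(d)\sim\frac{\sqrt{\pi d}}2 .
\]
Here $d\xi$ is the uniform probability measure, and $\sim$ means that the ratio tends to $1$. Following work of Davidson, Dor-On, Shalit and Solel \cite{DDSS}, Passer, Shalit and Solel \cite{PSS} proved that $\sup_d\vt(g,d)=\sqrt g$. Hence
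\begin{equation}\label{eq:known}
\vt(g,d)\le\min\{\vt(d),\sqrt g\}.
\end{equation}

The value $\sqrt g$ is attained by anticommuting matrices, whose size is exponential in $g$. For smaller sizes, Bluhm, Lancien and Nechita \cite{BLN} showed that random matrices give the right order of magnitude: in the Hermitian setting they obtain the lower bound $\sqrt g/31$ for $g\le 3d$. Exact values for four and six Hermitian $2\times2$ matrices were recently found in \cite{NL}.

\begin{thm}\label{thm:main}
Let $g$ and $d$ tend to infinity.
\begin{enumerate}
\item $\vt(g,d)\sim\vt(d)$ if and only if $d/g\to0$. If $d/g\to\lambda\in(0,2]$, then
\[
\vt(g,d)\le(1+o(1))\frac{\vt(d)}{\sqrt{1+\lambda^2/12}} .
\]
\item If $\log d/\log g\to\infty$, then $\vt(g,d)\sim\sqrt g$.
\item If $\vt(g,d)\sim\sqrt g$, then $d/g\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The three parts are proved in Sections \ref{sec:theta}, \ref{sec:poly} and \ref{sec:half}, respectively.
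\end{proof}

In particular, when $d$ and $g$ are comparable, all $g$-tuples dilate with a factor that beats both terms in \eqref{eq:known} by a constant. The theorem does not cover the whole range. We do not determine the asymptotic constant when $d$ lies between a constant multiple of $g$ and a fixed power of $g$. Nor do we know whether the converse of (2) holds.

\subsection{Approximate spin systems of polynomial size}

A \textbf{signature matrix} is a symmetric matrix whose square is $I$. For $A\in\Sy_d^g$ and $x\in\R^g$, put $A(x)=\sum x_jA_j$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and $|x|$ for the Euclidean norm.

If the $A_j$ form a spin system, that is, a system of anticommuting signature matrices, then every eigenvalue of $A(x)$ is $\pm|x|$. This forces $d\ge2^{\lfloor g/2\rfloor}$. The main step in this article is that the exponential size can be avoided once an arbitrarily small error is allowed.

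\begin{thm}\label{thm:spin}
For each $\ep>0$ there is a $K$ with the following property. For every $g\ge2$ there exist $d\le g^K$ and $A\in\Sy_d^g$ such that
\[
(1-\ep)|x|\le\frac1d\|A(x)\|_1\le\|A(x)\|\le|x|\qquad\text{for all }x\in\R^g .
\]
Consequently $\vt(g,d')\ge(1-\ep)\sqrt g$ for all $d'\ge g^K$.
\end{thm}

The exponent $K$ that comes from the proof is very large. Polynomial-size substitutes for spin systems that control only the trace norm, on a finite set of points, appear in \cite{RV}. The difficulty here is the operator norm.

\subsubsection{Ideas of the proof}
If $X_1,\dots,X_n$ is a spin system and the $S_j$ commute, then $(\sum X_j\otimes S_j)^2=I\otimes\sum S_j^2$. We fix $n$ and let $S_j$ be a normalized sum of Gaussian matrices acting on $N$ different tensor factors, much as in the matrix models of \cite{Sn}. This accommodates $g$ variables in size $O(g^N)$, and the $S_j$ almost commute. However, their small commutators can add up coherently to an error of order one.

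To destroy this coherence we twist the $X_j$ by a magnetic field. Twists by uniform fields have been used for dilation constants before \cite{GPSS}, but they spoil the anticommutation relations. We concentrate the field at isolated points of a plane. It still acts at a distance, by the Aharonov--Bohm effect \cite{AB,LW}. Since points in the plane have zero capacity, they can be cut out at a cost smaller by a logarithmic factor. On what remains the $X_j$ anticommute exactly.

\subsection{The matrix cube problem and quantum measurements}

By \cite[Theorem 1.4(1)]{HKMS}, $\vt(g,d)$ is the worst error of the Ben-Tal--Nemirovski relaxation over monic pencils of size $d$ in $g$ variables. So Theorem \ref{thm:spin} shows that the error $(1-\ep)\sqrt g$ already occurs for pencils of polynomial size.

Let $\vt_\C(g,d)$ be the corresponding constant for Hermitian matrices. Restriction of scalars and the embedding $M_d(\C)\subseteq M_{2d}(\R)$ give
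\[
\vt(g,d)\le\vt_\C(g,d)\le\vt(g,2d).
\]
Thus parts (2) and (3) of Theorem \ref{thm:main} hold for $\vt_\C$ as well. In the language of \cite{BN18,BN22,BLN}, $g$ two-outcome measurements can be maximally incompatible, up to a factor $1-\ep$, on $O_\ep(\log g)$ qubits.

\subsection{Nonsymmetric matrices}

Arbitrary complex contractions are dilated in \cite[Corollary 1.9]{HKMS} with the factor $\sqrt2\,\vt(2d)$. A short argument, independent of the rest of this article, removes the $\sqrt2$.

\begin{thm}
For each $d$ there are a family $\mathscr N_d$ of commuting normal contractions and an isometry $W$ such that every complex $d\times d$ contraction equals $\vt(2d)\,W^*NW$ for some $N\in\mathscr N_d$. For even $d$ the factor is optimal.
\end{thm}

\begin{proof}
Apply \cite[Theorem 1.1]{HKMS} in size $2d$ and compress to $\C^d$, as in the proof of \cite[Corollary 1.9]{HKMS}. This gives a commutative C$^*$-algebra $\mathcal A$ and an isometry $W$ such that each Hermitian contraction is $\vt(2d)W^*TW$ for a self-adjoint contraction $T\in\mathcal A$. Let $\mathscr N_d$ be the unit ball of $\mathcal A$.

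By convexity it suffices to dilate a unitary $U$. The Hermitian contraction $X_t=\sgn\operatorname{Re}(e^{-it}U)$ is a step function of $t$, and diagonalizing $U$ shows that $U=\frac14\int_0^{2\pi}e^{it}X_t\,dt$. Choose a corresponding step function $T_t$ and set $N=\frac14\int_0^{2\pi}e^{it}T_t\,dt$. Every character of $\mathcal A$ has modulus at most $\frac14\int_0^{2\pi}|\cos t|\,dt=1$ on $N$. Hence $N\in\mathscr N_d$, and $U=\vt(2d)W^*NW$.

For even $d$, the factor $\vt(2d)=2^d/\binom d{d/2}$ is already optimal for Hermitian contractions \cite{BN22}. Taking real parts shows that it is optimal here.
\end{proof}

\subsection{Reader's guide}

Section \ref{sec:dual} gives a dual formula for $\vt(g,d)$, and Section \ref{sec:theta} proves Theorem \ref{thm:main}(1). The magnetic field is constructed in Section \ref{sec:plane} and used to twist a spin system in Section \ref{sec:twist}. The proof of Theorem \ref{thm:spin} concludes in Section \ref{sec:poly}. Section \ref{sec:half} proves Theorem \ref{thm:main}(3). A reader interested only in Theorem \ref{thm:spin} can skip Sections \ref{sec:theta} and \ref{sec:half}.

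\section{A Dual Formula for $\vt(g,d)$}\label{sec:dual}

This section restates the duality of \cite{HKMS} in the form needed later. Call $A\in\Sy_d^g$ \textbf{admissible} if $\|A(x)\|\le1$ for all $x\in[-1,1]^g$.

\begin{lem}\label{lem:dual}
We have
\[
\vt(g,d)=\max\sum_{j=1}^g\|\Psi^*A_j\Psi\|_1,
\]
where $A\in\Sy_d^g$ is admissible and $\Psi$ is a real matrix with $d$ rows and $\|\Psi\|_2=1$. The maximum is attained at a positive semidefinite $\Psi\in\Sy_d$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.4(1)]{HKMS}, $\vt(g,d)$ is the supremum of the largest eigenvalue of $\sum A_j\otimes X_j$, over admissible $A$ and symmetric contractions $X_j$ of any size. Identify a unit vector of the tensor product with a matrix $\Psi$. The quadratic form becomes $\sum\tr(\Psi^*A_j\Psi X_j)$, and maximizing over $X$ gives the formula. The sum is unchanged when $\Psi$ is replaced by $(\Psi\Psi^*)^{1/2}$, and compactness finishes the proof.
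\end{proof}

Padding with zeros shows that $\vt(g,d)$ is nondecreasing in $d$. If $A$ is admissible and $\sigma$ is uniform on $\{\pm1\}^g$, then
\begin{equation}\label{eq:basic}
\sum_jA_j^2=\E A(\sigma)^2\preceq I,\qquad \|\Psi^*A_j\Psi\|_1\le\|A_j\Psi\|_2 .
\end{equation}
Together with Cauchy--Schwarz this recovers $\vt(g,d)\le\sqrt g$.

\section{When $\vt(d)$ is the Optimal Bound}\label{sec:theta}

Here we prove Theorem \ref{thm:main}(1). The lower bound is a standard sampling argument. For the upper bound we keep some of the signs random, and use their variance.

\subsection{Many matrices}

\begin{prop}\label{prop:sample}
There is an absolute constant $C$ such that, for all $g$ and $d$,
\[
\frac1{\vt(g,d)}\le\frac1{\vt(d)}+\frac C{\sqrt g}.
\]
\end{prop}

\begin{proof}
By \cite[Theorem 1.2]{HKMS}, the minimum defining $1/\vt(d)$ is attained at a matrix $B$ with $\|B\|\le3$. Let $B_1,\dots,B_g$ be independent conjugates of $B$ by Haar orthogonal matrices, and put $L=\max_{|\xi|=1}\sum|\xi^*B_j\xi|$. The tuple $(B_j/L)$ is admissible, so Lemma \ref{lem:dual} with $\Psi=I/\sqrt d$ gives $1/\vt(g,d)\le L/g$. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT} give
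\[
\E L\le\frac g{\vt(d)}+4\,\E\Big\|\sum_j\sigma_jB_j\Big\|.
\]

On the sphere, $\xi^*B\xi$ is $6$-Lipschitz and has mean $O(d^{-1/2})$. So, for a fixed unit vector $\xi$, the independent centered variables $\sigma_j\xi^*B_j\xi$ are subgaussian with constant $O(d^{-1/2})$. The norm of a symmetric matrix is at most twice the maximum modulus of its quadratic form on a $\frac14$-net, and there is such a net with at most $9^d$ points. Hence $\E\|\sum\sigma_jB_j\|=O(\sqrt g)$.
\end{proof}

\subsection{A better dilation for few matrices}

In this subsection $\xi$ is a standard Gaussian vector in $\R^d$ and $G$ is a standard normal variable.

\begin{lem}\label{lem:soft}
Let $\kappa,\mu\ge0$. Suppose that for each signature matrix $J\in\Sy_d$ there is a measurable $f\colon\R^d\to[-1,1]$ with
\[
\E[f(\xi)\xi\xi^*]=\kappa J,\qquad \E[(1-f(\xi)^2)\xi\xi^*]\succeq\mu I .
\]
Then $\vt(g,d)^{-2}\ge\kappa^2+\mu/g$ for every $g$.
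\end{lem}

\begin{proof}
Put $\theta=\vt(g,d)$ and take optimal $A$ and $\Psi\succeq0$ in Lemma \ref{lem:dual}. Choose signature matrices $J_j$ with $\tr(\Psi A_j\Psi J_j)=\|\Psi A_j\Psi\|_1$, and let $f_j$ be the corresponding functions. Given $\xi$, let $\sigma_j$ be independent signs with means $f_j(\xi)$. For $v=\Psi\xi$ we have
\[
1=\E|v|^2\ge\E|A(\sigma)v|^2=\E\Big|\sum_jf_jA_jv\Big|^2+\sum_j\E\big[(1-f_j^2)|A_jv|^2\big].
\]
By Cauchy--Schwarz the first term is at least $(\E\langle\sum f_jA_jv,v\rangle)^2=\kappa^2\theta^2$. By \eqref{eq:basic} the second is at least $\mu\sum\|A_j\Psi\|_2^2\ge\mu\theta^2/g$.
\end{proof}

\begin{lem}\label{lem:clt}
Let $h\colon\R\to[-1,1]$ be continuous and odd. Suppose that $0<\alpha<\E[Gh(G)]$ and $0<\mu<1-\E h(G)^2$. For all large $d$, the hypothesis of Lemma \ref{lem:soft} holds with $\kappa=\alpha\sqrt{2/d}$ and this $\mu$.
\end{lem}

\begin{proof}
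By symmetry we may take $J=I_s\oplus(-I_t)$ with $s\ge t$. Passing to subsequences, we may assume that $t$ is constant or tends to infinity. Let $U$ and $V$ be the averages of $\xi_i^2$ over the first $s$ and the last $t$ coordinates. If $f$ is a bounded function of $U$ and $V$, then $\E[f\xi\xi^*]=\E[fU]I_s\oplus\E[fV]I_t$.

Suppose $t$ is constant. Choose a bounded function $f_0$ of $V$ with $\E f_0=1$ and $\E[f_0V]=-1$, or $f_0=1$ if $t=0$. Then $f=\kappa f_0$ satisfies the first condition. It tends to $0$ uniformly, so it satisfies the second for large $d$.

Suppose $t\to\infty$. Put $\varsigma=\sqrt{2/s+2/t}\ge2\sqrt{2/d}$ and $Z=(U-V)/\varsigma$. Then $\E Z^2=1$, $Z\to G$ in law, and $U,V\to1$ in $L^2$. Hence $p=\E[h(Z)U]$ and $q=-\E[h(Z)V]$ tend to $0$, while
\[
(p+q)/\varsigma=\E[Zh(Z)]\to\E[Gh(G)].
\]
Set $e=(q-p)/2$ and $f=(h(Z)+e)/(1+|e|)$. Then $\E[f\xi\xi^*]=\kappa'J$, where $\kappa'=(p+q)/(2+2|e|)\ge\kappa$ for large $d$. Both eigenvalues of $\E[(1-f^2)\xi\xi^*]$ tend to $1-\E h(G)^2$. So $(\kappa/\kappa')f$ satisfies both conditions.
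\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}(1)}]
If $d/g\to0$, apply Proposition \ref{prop:sample} and \eqref{eq:known}. If $d/g\to\lambda\in(2,\infty]$, then $\vt(g,d)\le\sqrt g\le(\sqrt{2/\pi}+o(1))\vt(d)$.

Now let $d/g\to\lambda\in(0,2]$. Put $\delta=\lambda/2$ and $h(t)=\max\{-1,\min\{1,t/\delta\}\}$. Using $e^{-t^2/2}\ge1-t^2/2$ and $\delta\le1$, we find
\[
\E[Gh(G)]=\frac{\mathbb P(|G|\le\delta)}\delta\ge\sqrt{\frac2\pi}\Big(1-\frac{\delta^2}6\Big),\qquad
1-\E h(G)^2\ge\frac{6\delta}{5\sqrt{2\pi}}\ge\frac{4\delta}{3\pi}.
\]
Lemmas \ref{lem:soft} and \ref{lem:clt}, with $\vt(d)^2\sim\pi d/4$, now give
\[
\liminf\frac{\vt(d)^2}{\vt(g,d)^2}\ge1-\frac{\delta^2}3+\frac{\lambda\delta}3=1+\frac{\lambda^2}{12}.
\]
Passing to subsequences gives the ``only if'' statement.
\end{proof}

\section{Signed Shifts in the Plane}\label{sec:plane}

This section constructs shifts on a discrete torus that commute except near four points. We show that avoiding these points costs $O(1/(m\log m))$ per step, whereas their effect on walks of length $m$ is of order one.

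Let $R$ be a large even integer, and put
\[
m=R^2,\qquad \T=(\Z/2R\Z)^2,\qquad \Lambda=\{\pm e_1,\pm e_2\}.
\]
Define $\chi$ on $\Z/2R\Z$ by $\chi(x)=0$ for $0\le x<R$ and $\chi(x)=1$ for $R\le x<2R$. Give the edge between neighboring points $(x,y)$ and $(x',y')$ the sign
\begin{equation}\label{eq:sign}
(-1)^{\chi(x)(\chi(y)+\chi(y'))}.
\end{equation}
This does not depend on the orientation of the edge. For $u\in\Lambda$, let $W_u$ be the orthogonal operator on $\ell^2(\T)$ that sends $\delta_p$ to $\delta_{p+u}$ times the sign of the edge from $p$ to $p+u$. Then $W_u^*=W_{-u}$.

The product of the signs around a unit square is $-1$ exactly when its upper right corner lies in $(R\Z)^2$. So if $\varrho(p)$ denotes the $\ell^\infty$ distance from $p$ to $(R\Z)^2$, then
\begin{equation}\label{eq:flat}
W_uW_v\delta_p=W_vW_u\delta_p\qquad\text{whenever }\varrho(p)\ge2 .
\end{equation}

\subsection{Avoiding four points}

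\begin{lem}\label{lem:cap}
There is a nonnegative unit vector $\phi\in\ell^2(\T)$, supported on $\{\varrho\ge2\}$, such that
\[
\langle\phi(\cdot+u),\phi\rangle\ge1-\frac C{m\log R}\qquad\text{for all }u\in\Lambda,
\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $\phi_0=\log\max\{\varrho,1\}$. A fixed proportion of the $4m$ points have $\varrho\ge R/4$, so $\|\phi_0\|^2\ge c\,m\log^2R$. Moreover $|\phi_0(p+u)-\phi_0(p)|\le2/\max\{\varrho(p),1\}$, and at most $32k$ points have $\varrho=k\ge1$. Hence $\|\phi_0(\cdot+u)-\phi_0\|^2=O(\log R)$. Take $\phi=\phi_0/\|\phi_0\|$.
\end{proof}

\subsection{The effect on long walks}

Let $M$ be the block matrix, indexed by $u,v\in\Lambda^m$, with entries
\[
M_{u,v}=4^{-m}\,W_{u_m}^*W_{v_m}\cdots W_{u_1}^*W_{v_1}.
\]

\begin{lem}\label{lem:AB}
There is an absolute constant $q<1$ such that $\|M\|\le q$ for all large $R$.
\end{lem}

\begin{proof}
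Write $U_k=u_1+\dots+u_k$ and $V_k=v_1+\dots+v_k$. For $b\in\T$, the span of the vectors $\delta_{b-V_m}\otimes\delta_v$, $v\in\Lambda^m$, is invariant under $M$. The whole space is the orthogonal sum of these subspaces. On each of them $M$ is the scalar matrix $(4^{-m}\omega(u,v))$, where $\omega(u,v)$ is the product of the signs along the path that starts at $b-V_m$ and takes the steps $v_1,-u_1,\dots,v_m,-u_m$. The fourth power of the norm of this matrix is at most the fourth power of its Schatten $4$-norm, which equals
\begin{equation}\label{eq:four}
\E\,\omega(u,v)\,\omega(u,v')\,\omega(u',v)\,\omega(u',v')
\end{equation}
for independent uniform $u,u',v,v'$. We show that the product in \eqref{eq:four} is $-1$ with probability bounded below, uniformly in $b$ and $R$.

Lift $b$ to $[0,2R)^2$ and put $z=b/R-(\frac12,\frac12)$. For $t\in[0,1]$ let $\hat U(t)=U_{mt}/R$ and $\hat V(t)=V_{mt}/R$, interpolated linearly. Let $(x(t),y(t))$ run at constant speed through $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$, $(0,0)$. For $i,k\in\{0,1\}$ define
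\begin{align*}
\mathcal U_i&=\{u:\ \textstyle\sup_t|\hat U(t)-tz+i\,x(t)e_1|<\frac1{10}\},\\
\mathcal V_k&=\{v:\ \textstyle\sup_t|\hat V(t)-tz-k\,y(t)e_2|<\frac1{10}\}.
\end{align*}
The target curves range over a compact subset of the continuous paths starting at $0$. Cover that subset by finitely many open balls of radius $\frac1{20}$. Donsker's theorem and the full support of Wiener measure then show that each of the four sets has probability at least some absolute $\beta>0$, once $R$ is large.

Let $u\in\mathcal U_i$ and $v\in\mathcal V_k$. After division by $R$, the path defining $\omega(u,v)$ stays within $\frac3{10}+O(1/R)<\frac12$ of the loop
\[
\big(\tfrac12+i\,x(t),\ \tfrac12+k\,y(t)\big).
\]
If $i=0$, then $\chi$ vanishes on the first coordinate throughout. If $k=0$, it vanishes on the second. In both cases \eqref{eq:sign} gives $\omega(u,v)=1$.

Now let $i=k=1$. In the first and third quarters of the path, $\chi$ is constant on the second coordinate. In the fourth quarter it vanishes on the first coordinate. So these quarters contribute $+1$. In the second quarter, $\chi$ equals $1$ on the first coordinate and passes from $0$ to $1$ on the second, so the signs telescope to $-1$. Thus $\omega(u,v)=-1$.

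The product in \eqref{eq:four} is therefore $-1$ on $\mathcal U_0\times\mathcal U_1\times\mathcal V_0\times\mathcal V_1$. Hence $\|M\|^4\le1-2\beta^4$.
\end{proof}

\section{A Twisted Spin System}\label{sec:twist}

We now take many copies of the plane. The costs in Lemma \ref{lem:cap} add, while the gains in Lemma \ref{lem:AB} multiply. Bounding a sum of projections by products, in order to tensorize, is in the spirit of the monogamy estimates of \cite{TFKW}.

Given signature matrices $X_1,\dots,X_n$ on a space $\mathcal H$, define projections on $\mathcal H\otimes(\R^n)^{\otimes N}$ by
\[
\Pi_a=\frac1n\sum_{i,j}X_iX_j\otimes e_{ij}^{(a)},\qquad 1\le a\le N.
\]
Here $e_{ij}^{(a)}$ is a matrix unit acting on the $a$-th copy of $\R^n$.

\begin{prop}\label{prop:twist}
For each $\delta\in(0,1)$ there are integers $n$ and $N$, signature matrices $X_1,\dots,X_n$ on a finite-dimensional real Hilbert space $\mathcal H$, and a nonzero orthogonal projection $P$ on $\mathcal H$, such that
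\begin{enumerate}
\item[(i)] $(X_iX_j+X_jX_i)P=0$ for $i\ne j$;
\item[(ii)] $\frac1n\sum_j\|PX_jP\|_2^2\ge(1-\delta)\tr P$;
\item[(iii)] $N\le\delta\sqrt n$ and $\|\Pi_1+\dots+\Pi_N\|\le\delta N$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an integer $T$ with $\max\{2^{-T},4q^{2T},4\cdot16^{-T}\}<\delta$, where $q$ comes from Lemma \ref{lem:AB}. We will let $R\to\infty$. Put
\[
r=2Tm,\qquad n=4^r,\qquad N=2^{Tm}.
\]
Use $\Lambda^r$ as the index set. For $j=(u^1,\dots,u^r)\in\Lambda^r$, let $W_j=W_{u^1}\otimes\dots\otimes W_{u^r}$, acting on $\ell^2(\T^r)$.

Let $c_j^+$, for $j\in\Lambda^r$, be the creation operators on the exterior algebra of $\R^n$, and let $c_j^-$ be their adjoints. Thus $(c_j^\pm)^2=0$ and $c_j^+c_j^-+c_j^-c_j^+=I$, and operators with different indices anticommute. Define
\[
X_j=c_j^+\otimes W_j+c_j^-\otimes W_{-j}.
\]
These are signature matrices.

\emph{The projection.} Let $\Phi=\phi^{\otimes r}$. By Lemma \ref{lem:cap}, for every $j$,
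\[
\langle\Phi(\cdot+j),\Phi\rangle\ge1-\frac{rC}{m\log R}=1-\frac{2TC}{\log R}.
\]
Hence
\[
\|\Phi^2(\cdot+j)-\Phi^2\|_{\ell^1}\le2\|\Phi(\cdot+j)-\Phi\|_{\ell^2}\le\delta
\]
for large $R$. For the level sets $S_t=\{\Phi^2>t\}$, this says that $\int_0^\infty|S_t\triangle(S_t+j)|\,dt\le\delta$, while $\int_0^\infty|S_t|\,dt=1$. So some nonempty $S=S_t$ satisfies
\[
\frac1n\sum_j|S\triangle(S+j)|\le\delta|S|.
\]
Let $P=I\otimes1_S$. Then $\tr P=2^n|S|$ and $\|PX_jP\|_2^2=2^n|S\cap(S+j)|$, which proves (ii).

For $i\ne j$,
\[
X_iX_j+X_jX_i=\sum_{s,t\in\{\pm\}}c_i^sc_j^t\otimes(W_{si}W_{tj}-W_{tj}W_{si}).
\]
Every coordinate of every point of $S$ has $\varrho\ge2$, so \eqref{eq:flat} proves (i).

\emph{A product of $m$ projections.} Apart from a tensor factor $I$, the operator $\Pi_m\cdots\Pi_1$ is the block matrix with entries $n^{-m}X_{i_m}X_{j_m}\cdots X_{i_1}X_{j_1}$. It is a sum of $4^m$ block matrices, one for each $s,t\in\{\pm\}^m$, with entries
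\begin{equation}\label{eq:entries}
n^{-m}\,c_{i_m}^{s_m}c_{j_m}^{t_m}\cdots c_{i_1}^{s_1}c_{j_1}^{t_1}\otimes W_{s_mi_m}W_{t_mj_m}\cdots W_{s_1i_1}W_{t_1j_1}.
\end{equation}
Fix $s$ and $t$. If no $i_a$ equals any $j_b$, then the first factor equals
\[
(-1)^{m(m-1)/2}\,(c_{i_m}^{s_m}\cdots c_{i_1}^{s_1})(c_{j_m}^{t_m}\cdots c_{j_1}^{t_1}).
\]
Make this replacement in every entry. It changes at most $m^2n^{m-1}$ entries in each row and column, each by at most $2n^{-m}$ in norm. By the Schur test, the matrix changes by at most $2m^2/n$ in norm.

Up to permutations of rows and of columns, the new matrix is $I\otimes M^{\otimes r}$ multiplied on each side by a block diagonal contraction. Therefore
\[
\|\Pi_m\cdots\Pi_1\|\le4^m\big(q^r+2m^2/n\big).
\]

\emph{The sum.} Expand the $m$-th power of $\frac1N\sum\Pi_a$. At most a fraction $m^2/N$ of the terms have a repeated index, and each of the others has the same norm as $\Pi_m\cdots\Pi_1$. Thus
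\[
\Big\|\frac1N\sum_a\Pi_a\Big\|^m\le m^22^{-Tm}+4^m\big(q^{2Tm}+2m^216^{-Tm}\big).
\]
By the choice of $T$, the right side is at most $\delta^m$ for large $R$. Since $N/\sqrt n=2^{-Tm}\le\delta$, this proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:spin}}\label{sec:poly}

Fix the objects of Proposition \ref{prop:twist}, and let $b_j$ be the compression of $X_j$ to the range of $P$. We couple the $b_j$ first to semicircular operators and then to Gaussian matrices.

\subsection{Semicircular coefficients}

Let $\mathcal F$ be the full Fock space over $\C^n$, with left creation operators $\ell_j$, so that $\ell_i^*\ell_j=\delta_{ij}I$. Put $s_j=\ell_j+\ell_j^*$. A superscript $(a)$ indicates action on the $a$-th factor of $\mathcal F^{\otimes N}$. Define
\[
Y_\infty=\frac1{\sqrt{nN}}\sum_{a,j}b_j\otimes s_j^{(a)}.
\]

\begin{lem}\label{lem:free}
$\|Y_\infty\|^2\le1+5\delta+2\sqrt\delta$.
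\end{lem}

\begin{proof}
Let $L_a=n^{-1/2}\sum_jX_j\otimes\ell_j^{(a)}$, $Z_a=L_a+L_a^*$ and $Z=N^{-1/2}\sum Z_a$. Since $Y_\infty$ is the compression of $Z$ by $P$, it suffices to bound $\|PZ^2P\|$.

Each $L_a$ is an isometry. The operator $L_aL_a^*$ vanishes when the $a$-th factor is the vacuum, and otherwise it acts as $\Pi_a$ on the first letter of that factor. So $\sum L_aL_a^*$ is a direct sum of amplifications of partial sums of the $\Pi_a$. By (iii), its norm is at most $\delta N$. Consequently
\[
\Big\|\sum L_a^2\Big\|\le\Big\|\sum L_aL_a^*\Big\|^{1/2}\Big\|\sum L_a^*L_a\Big\|^{1/2}\le\sqrt\delta\,N .
\]
Since $Z_a^2=I+L_aL_a^*+L_a^2+L_a^{*2}$, we get $\|\frac1N\sum Z_a^2\|\le1+\delta+2\sqrt\delta$.

For $a\ne a'$, the operators $s_i^{(a)}$ and $s_j^{(a')}$ commute. Hence (i) gives
\[
(Z_aZ_{a'}+Z_{a'}Z_a)P=\frac2n\,P\otimes\sum_js_j^{(a)}s_j^{(a')}.
\]
Now $\|\sum s_j\otimes s_j\|\le2\|\sum\ell_j\otimes s_j\|=2\|\sum s_j^2\|^{1/2}\le4\sqrt n$. So the terms with $a\neq a'$ contribute at most $\frac1N\binom N2\frac8{\sqrt n}\le4\delta$ to $\|PZ^2P\|$.
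\end{proof}

\subsection{Gaussian coefficients}

We normalize $D\times D$ GOE matrices to have off-diagonal variance $1/D$. The following is the linear case of \cite[Theorem 1.1]{CGH}.

\begin{thm}[Chen, Garza-Vargas and van Handel]\label{thm:strong}
Let $G_1,\dots,G_n$ be independent $D\times D$ GOE matrices. There is a $c>0$, depending only on $n$, such that for all $\eta\in(0,1]$ and all matrices $a_0,\dots,a_n$ of a common size at most $e^{cD\eta^2}$,
\[
\Big\|a_0\otimes I+\sum a_j\otimes G_j\Big\|\le(1+\eta)\Big\|a_0\otimes I+\sum a_j\otimes s_j\Big\|
\]
outside an event of probability at most $\frac D{c\eta}e^{-cD\eta^2}$.
\end{thm}

Let the $G_j^{(a)}$ be independent GOE matrices, with $G_j^{(a)}$ acting on the $a$-th factor of $(\R^D)^{\otimes N}$. Put
\[
Y=\frac1{\sqrt{nN}}\sum_{a,j}b_j\otimes G_j^{(a)}.
\]
The next lemma is an instance of the strong convergence of tensor models (see \cite[Section 9]{CGH}). We include the usual exactness argument.

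\begin{lem}\label{lem:tensor}
For each $\gamma>0$, $\mathbb P(\|Y\|>\|Y_\infty\|+\gamma)\to0$ as $D\to\infty$.
\end{lem}

\begin{proof}
Let $\bar s_j$ be the compression of $s_j$ to the words of length less than $p$. For bounded operators $a_j$ we claim that
\begin{equation}\label{eq:trunc}
\Big\|a_0\otimes I+\sum a_j\otimes s_j\Big\|\le\Big\|a_0\otimes I+\sum a_j\otimes\bar s_j\Big\|+\frac2p\sum_{j\ge1}\|a_j\|.
\end{equation}
Cut $\mathcal F$ into blocks of $p$ consecutive word lengths, allowing the first block to be shorter. There are $p$ ways to do this. On each block, $(s_j)$ compresses to a multiple of $(\bar s_j)$ or to a compression of it. The average of the $p$ block diagonal parts of $s_j$ is $(1-1/p)s_j$. This proves \eqref{eq:trunc}.

Let $Y^{[a]}$ have Gaussian matrices in the first $a$ factors and semicircular operators in the others. In $Y^{[a]}$, replace $s_j$ by $\bar s_j$ in the last $N-a$ factors. By \eqref{eq:trunc}, this lowers the norm by at most $C'/p$, where $C'$ depends only on $n$ and $N$.

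Now condition on the first $a-1$ factors. The coefficients of the $a$-th factor have size polynomial in $D$, so Theorem \ref{thm:strong} applies. Replacing the $G_j^{(a)}$ by $s_j^{(a)}$ produces a compression of $Y^{[a-1]}$. Thus, with probability tending to one,
\[
\|Y^{[a]}\|\le(1+\eta)\|Y^{[a-1]}\|+C'/p .
\]
Iterate from $Y^{[0]}=Y_\infty$ to $Y^{[N]}=Y$, with $\eta$ small and $p$ large.
\end{proof}

\subsection{Conclusion of the proof}

Let $\gamma>0$ be small. Choose $\delta\le\gamma$ so that Lemma \ref{lem:free} gives $\|Y_\infty\|\le1+\gamma$. The matrix $Y$ has size $d=D^N\tr P$. Write $|Y|_2=\|Y\|_2/\sqrt d$.

Since $\|b_j\|\le1$, we have
\[
|Y|_2\le\|Y\|\le\Big(\sum_{a,j}\|G_j^{(a)}\|^2\Big)^{1/2}.
\]
So both $\|Y\|$ and $|Y|_2$ are $\sqrt{2/D}$-Lipschitz functions of the underlying standard Gaussian variables. By (ii), $\E|Y|_2^2\ge1-\gamma$. Gaussian concentration and Lemma \ref{lem:tensor} give $\E\|Y\|\le1+2\gamma$ and $\E|Y|_2\ge1-\gamma$ for all large $D$. Therefore
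\begin{equation}\label{eq:good}
\|Y\|\le1+3\gamma\quad\text{and}\quad|Y|_2\ge1-2\gamma
\end{equation}
with probability at least $1-2e^{-D\gamma^2/4}$.

Let $Y_1,\dots,Y_g$ be independent copies of $Y$. For each unit vector $x$, the matrix $Y(x)=\sum x_kY_k$ has the same law as $Y$. Take a $\gamma$-net of the unit sphere of $\R^g$ with at most $(3/\gamma)^g$ points. Let $D=C_\gamma g$, where $C_\gamma$ is a large integer depending only on $\gamma$. By the union bound, some realization satisfies \eqref{eq:good} at every point of the net.

For this realization $L=\max_{|x|=1}\|Y(x)\|$ is at most $(1+3\gamma)/(1-\gamma)$, and $|Y(x)|_2\ge1-2\gamma-\gamma L$ for every unit vector $x$. Put $A_k=Y_k/L$. For unit vectors $x$ we have $\|A(x)\|\le1$, and hence
\[
\frac1d\|A(x)\|_1\ge|A(x)|_2^2\ge1-O(\gamma).
\]
Choose $\gamma$ so that the right side is at least $1-\ep$. The size is $d=(C_\gamma g)^N\tr P$, and $C_\gamma$, $N$ and $P$ depend only on $\ep$. So there is a $K=K(\ep)$ with $d\le g^K$ for all $g\ge2$.

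Finally, $A/\sqrt g$ is admissible. Lemma \ref{lem:dual} with $\Psi=I/\sqrt d$ gives $\vt(g,d)\ge(1-\ep)\sqrt g$. Since $\vt(g,\cdot)$ is nondecreasing, this proves Theorem \ref{thm:spin}, and with it Theorem \ref{thm:main}(2). \qed

\section{Halving the Size}\label{sec:half}

This section proves Theorem \ref{thm:main}(3). A nearly extremal tuple nearly anticommutes, and this allows us to discard half of the space. Dimension bounds from approximate anticommutation are familiar; see \cite{RV}.

\begin{lem}\label{lem:half}
If $g\to\infty$ and $\vt(g,d)\sim\sqrt g$, then $\vt(g,\lfloor d/2\rfloor)\sim\sqrt g$.
\end{lem}

\begin{proof}
Take optimal $A$ and $\Psi\succeq0$ in Lemma \ref{lem:dual}, and signature matrices $J_j$ with $\tr(\Psi A_j\Psi J_j)=\|\Psi A_j\Psi\|_1$. For single matrices, write $B\approx B'$ if $\|B-B'\|_2\to0$. For families indexed by $j$, write $B_j\approx B_j'$ if $\sum_j\|B_j-B_j'\|_2^2\to0$. These relations survive multiplication by contractions on either side. By \eqref{eq:basic}, $B\approx0$ implies $A_jB\approx0$. It also implies $g^{-1/2}BJ_j\approx0$.

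\emph{Step 1: approximate relations.} Expanding the square and using \eqref{eq:basic} gives
\begin{equation}\label{eq:rel}
A_j\Psi\approx g^{-1/2}\Psi J_j,\qquad\text{and hence}\qquad\sum_j\|A_j\Psi\|_2^2\to1 .
\end{equation}
The form $\tr(\Psi B\Psi B')$ is positive semidefinite on $\Sy_d$, and $\tr(\Psi J_j\Psi J_j)\le1$. By Cauchy--Schwarz, $\sum\tr(\Psi A_j\Psi A_j)\ge\vt(g,d)^2/g\to1$. Therefore $A_j\Psi\approx\Psi A_j$.

For uniform signs $\sigma$,
\[
1\ge\E\|A(\sigma)^2\Psi\|_2^2=\Big\|\sum_jA_j^2\Psi\Big\|_2^2+\sum_{i<j}\|(A_iA_j+A_jA_i)\Psi\|_2^2 .
\]
The first term on the right is at least $(\sum\|A_j\Psi\|_2^2)^2$, which tends to $1$. Also $A_j^2\Psi\approx g^{-1/2}A_j\Psi J_j\approx0$. Hence
\[
\sum_{i,j}\|(A_iA_j+A_jA_i)\Psi\|_2^2\to0 .
\]

Let $Q_a=A(\sigma^a)$ for $a=1,\dots,4$, with independent uniform signs. These are contractions, so $\E\|(I-Q_a^2)\Psi\|_2^2\le1-\sum\|A_j\Psi\|_2^2$. Taking expectations in the other relations too, we can fix the signs so that, for $a\ne a'$,
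\[
Q_a\Psi\approx\Psi Q_a,\quad Q_a^2\Psi\approx\Psi,\quad Q_aQ_{a'}\Psi\approx-Q_{a'}Q_a\Psi,\quad A_jQ_a\Psi\approx-Q_aA_j\Psi .
\]
By the first relation, $w\Psi\approx\Psi w$ for every fixed word $w$ in the $Q_a$. So the other three relations remain valid with $w\Psi$ in place of $\Psi$.

\emph{Step 2: an almost invariant subspace.} For $U=Q_1Q_2Q_3Q_4$ we obtain
\[
U^*\Psi\approx U\Psi,\quad U^2\Psi\approx\Psi,\quad Q_1UQ_1\Psi\approx-U\Psi,\quad A_jU\Psi\approx UA_j\Psi .
\]
Since $\tr(\Psi Q_1UQ_1\Psi)=\tr(\Psi U\Psi)+o(1)$, the third relation gives $\tr(\Psi U\Psi)\to0$.

The contraction $H=(U+U^*)/2$ satisfies $(I-H^2)\Psi\approx0$. Put $V=\sgn H$, with $\sgn0=1$. Since $|\sgn t-t|\le1-t^2$ on $[-1,1]$, we have $V\Psi\approx H\Psi\approx U\Psi$. Together with \eqref{eq:rel}, this gives
\[
A_jV\Psi\approx UA_j\Psi\approx g^{-1/2}V\Psi J_j .
\]

Let $F$ be one of the projections $(I\pm V)/2$ with rank at most $d/2$, and put $\Psi'=F\Psi$. Then $\|\Psi'\|_2^2\to\frac12$ and $A_j\Psi'\approx g^{-1/2}\Psi'J_j$. Hence
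\[
\sum_j\tr(\Psi'^*A_j\Psi'J_j)=\big(\tfrac12+o(1)\big)\sqrt g .
\]
The compression of $A$ to the range of $F$ is admissible. Apply Lemma \ref{lem:dual} to it, with $\Psi'/\|\Psi'\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}(3)}]
For each fixed $k$, Lemma \ref{lem:half} and \eqref{eq:known} give $\vt(\lfloor d/2^k\rfloor)\ge(1-o(1))\sqrt g$. Thus $\liminf d/g\ge2^{k+2}/\pi$ for every $k$.
\end{proof}

\begin{rem}
Suppose $\vt(g,d)=\sqrt g$ exactly. Then Step 1 gives $A_j\Psi=\Psi A_j=g^{-1/2}\Psi J_j$ and $(A_iA_j+A_jA_i)\Psi=0$ for $i\ne j$. So the matrices $\sqrt g\,A_j$ restrict to a spin system on the range of $\Psi$, and $d\ge2^{\lfloor g/2\rfloor}$. Thus Theorem \ref{thm:spin} fails for $\ep=0$.
\end{rem}

\end{document}
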